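# Hysteresis of the random-field Ising model with k-spin-flip dynamics: exact solution on a Bethe lattice and the limit of large k

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the main hysteresis loop of the zero-temperature random-field Ising model on a Bethe lattice of any connectivity $z$, when up to $k$ spins may flip together, for every $k$. For $z=3$ we prove that a disorder-induced transition exists for every $k\ge2$. As $k\to\infty$, the loop approaches that of the extremal ground states to within a field of order $1/k$, and at weak disorder it does not close. For all large $k$, the loop has a jump if these ground states form an open loop, and it is continuous if the ground-state susceptibility is bounded.

## I. Introduction

The driven random-field Ising model (RFIM) at zero temperature was proposed by Sethna et al. [1] as a model of hysteresis and Barkhausen noise. As the field is raised, the system passes from one metastable state to the next by avalanches. The magnetization curve is continuous at strong disorder and has a jump at weak disorder.

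The usual dynamics flips one spin at a time, and one may ask how much depends on this choice. Vives, Rosinberg and Tarjus [2] simulated pair flips on the cubic lattice and found a narrower loop with a similar transition. They suggested that equilibrium is the limit of a sequence of $k$-spin-flip dynamics.

Exact results are available on the Bethe lattice. Dhar, Shukla and Sethna [3] solved the case $k=1$ and found a transition for $z\ge4$, but none for $z=3$ with Gaussian fields. Illa, Rosinberg and Tarjus [4] derived the equations for $k=2$ and worked them out for $z=2$ and $z=3$. Solving them numerically, they found a transition for $z=3$ at $\sigma_c\simeq1.006J$. They also simulated a restricted form of $k=3$, and conjectured that the loops collapse onto the equilibrium curve as $k$ grows. The rigorous work of Ding, Yang and Zhuang [5] treats single flips and ground states on $\mathbb Z^d$. To our knowledge, there is no solution for $k\ge3$ and no proof of the transition for $k=2$, $z=3$.

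Here we solve the model for all $k$ and $z$, and prove the transition for $z=3$ with bounds that do not depend on $k$. We then determine what happens at large $k$. The equilibrium phase diagram decides whether there is a jump, but the conjectured collapse fails at weak disorder.

Section II defines the dynamics and Section III gives the solution. Section IV recovers the known cases. Section V proves the transition, and Section VI treats large $k$. Section VII compares the results with random graphs and with Ref. [4]. The longer proofs are in the appendices.

## II. Model and dynamics

On a graph of connectivity $z=b+1$, the Hamiltonian is

$$\mathcal H=-J\sum_{\langle ij\rangle}S_iS_j-\sum_i x_iS_i,\qquad x_i=h_i+H .$$

The $h_i$ are independent centered Gaussian variables of variance $\sigma^2$. We identify a configuration with its set $U$ of up spins. Flipping a finite set $A$ of down spins lowers the energy by twice the *gain*

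$$G(A|U)=\sum_{i\in A}x_i+J\sum_{i\in A}\ \sum_{j\sim i,\ j\notin A}S_j .$$

The gain is nondecreasing in $U$ and $H$. For disjoint sets joined by $e(A,B)$ bonds,

$$G(A\cup B|U)=G(A|U)+G(B|U\cup A)=G(A|U)+G(B|U)+2J\,e(A,B). \tag{1}$$

A *move* flips a set of at most $k$ down spins that has positive gain and has no proper subset of positive gain. Such a set is connected. For $k=2$ these are the single flips and irreducible pair flips of Refs. [2,4]. For $k=\infty$ all finite sets are allowed. A configuration is *$k$-closed* if no move is possible, that is, if no set of at most $k$ down spins has positive gain.

The no-passing rule [1,2,6] holds for every $k$. Let $U\subset V$ with $V$ $k$-closed, and let $A$ be a move from $U$. Then

$$0<G(A|U)\le G(A\cap V|U)+G(A\setminus V|V)\le G(A\cap V|U),$$

so $A\subset V$. On a finite graph, every maximal sequence of moves from the all-down state therefore ends at the smallest $k$-closed set, $U_k(H)$. This set grows with $H$ and with $k$.

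No spin needs to flip back. Let $U=U_k(H)$ be built by moves $A_1,A_2,\dots$, with $U_a=A_1\cup\dots\cup A_a$. For nonempty $B\subset U$, restoring $B\cap A_1,B\cap A_2,\dots$ in turn gives

$$G(B|U\setminus B)\ge\sum_a\big[G(A_a|U_{a-1})-G(A_a\setminus B|U_{a-1})\big]>0 .$$

A flip of both up and down spins gains at most the sum of its two parts. Hence $U_k(H)$ is the smallest $k$-stable state in the sense of Ref. [7], and $U_\infty(H)$ is a ground state.

On the Bethe lattice, we relax a finite subtree $\Lambda$ with all other spins held down and let $\Lambda$ grow. The relaxed sets increase to the smallest $k$-closed set of the infinite tree, again written $U_k(H)$. Spin $i$ is up exactly when $H$ exceeds a flipping field $t_i^k$, and

$$|t_i^k+h_i|\le zJ. \tag{2}$$

The lower branch of the loop is $m_k(H)=2\,\mathbb P(t^k_0<H)-1$, and the upper branch is $-m_k(-H)$. The loop area is therefore $4\bar H_k$, where

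$$\bar H_k=\mathbb E\,t_0^k .$$

The two branches for $k=\infty$ belong to the extremal ground states, obtained with down and up boundary spins.

## III. Self-consistent equations on a Bethe lattice

Introduce the reduced fields

$$\xi_i=\frac{x_i-(z-2)J}{2J}.$$

A connected set $A$ in the tree has $(z-2)|A|+2$ boundary bonds. If $n_+(A)$ of them end on up spins, then

$$\frac{G(A|U)}{2J}=\sum_{i\in A}\xi_i+n_+(A)-1. \tag{3}$$

Following Ref. [3], we relax the branch descending from a site $i$ while its parent is held down. We summarize the result by $k$ numbers $v_i(0),\dots,v_i(k-1)$.

- If $i$ is up, they all equal 1.
- If $i$ is down, $v_i(r)$ is the largest value of $\sum_A\xi+n_+(A)$ over connected sets $A\ni i$ of at most $r$ down spins in the branch. It is set to 0 if no such value is positive.

The $b$ children $c$ of $i$ are combined as in the usual dynamic program for a best subtree of bounded size:

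$$Y_i(r)=\max_{r_1+\dots+r_b\le r}\ \sum_{c=1}^b v_c(r_c). \tag{4}$$

**Theorem 1.** *Spin $i$ is up in its branch if and only if $\xi_i+Y_i(k-1)>1$. In that case $v_i\equiv1$. Otherwise*

$$v_i(0)=0,\qquad v_i(r)=\max\{0,\ \xi_i+Y_i(r-1)\}\quad(1\le r<k). \tag{5}$$

*The law of $v$ is the smallest fixed point of this recursion, reached by iteration from $v\equiv0$. The magnetization is*

$$m_k(H)=2\,\mathbb P\big(\xi_0+Y_0(k-1)>1\big)-1, \tag{6}$$

*where $Y_0$ is formed as in (4) from $z$ independent copies of $v$.*

*Proof.* Take $\Lambda$ finite, with $v\equiv0$ outside it. Since the order of moves is immaterial, we first relax the branches of the children. Any further move must contain $i$.

A connected set containing $i$ consists of $i$ and one piece, possibly empty, in each child's branch. An up child contributes 1 to $n_+$ and uses no spins. A down child contributes at best $v_c(r_c)$ using at most $r_c$ spins. The largest value of $\sum_A\xi+n_+(A)$ with $|A|\le r$ is thus $\xi_i+Y_i(r-1)$.

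If $\xi_i+Y_i(k-1)\le1$, Eq. (3) shows that no move is possible. The branch is then already relaxed, and (5) follows. Otherwise a move exists, and it flips $i$. The same argument at a site with all $z$ branches gives (6).

The recursion is nondecreasing in its inputs. It is continuous along increasing sequences, because the threshold inequality is strict. We may therefore let $\Lambda$ grow, and the limit lies below every fixed point. ∎

The proof also shows that when a site is down, each branch attached to it is in its own relaxed state.

For $k=\infty$ only $v=\sup_r v(r)$ is needed, and

$$v_i=\min\{1,\max\{0,y_i\}\},\qquad y_i=\xi_i+\sum_c v_c . \tag{7}$$

This is the ground-state recursion of Bruinsma [8]. Its extremal solutions were studied numerically in Ref. [9].

## IV. Pair flips and the one-dimensional chain

For $k=1$, a spin with $n$ up children flips when $x>(z-2n)J$. This gives the equation of Ref. [3].

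For $k=2$, let $Q(w)$ be the probability that a spin is down in its branch and has $v(1)\le w$. Put $Q(w)=Q(1)$ for $w\ge1$, and $P=1-Q(1)$. With $n$ up children, $Y(0)=n$, and $Y(1)-n$ is the largest $v_c(1)$ among the down children. If $g$ is the density of $\xi$, then

$$Q(w)=\sum_{n=0}^b\binom bn P^n\int_{-\infty}^{w-n}g(\xi)\,Q(1-n-\xi)^{\,b-n}\,d\xi,\qquad 0\le w\le1. \tag{8}$$

This one equation covers every $z$. For $z=3$ it replaces the seven coupled equations of Ref. [4].

For the chain, write $\delta x$ for the law of the local field $x$. Equation (8) becomes, for $0<x<2J$,

$$Q\Big(1-\frac{x}{2J}\Big)=(1-P)\int_{-\infty}^0\delta x_1+P\int_{-\infty}^{-x}\delta x_1+\int_0^{2J-x}\delta x_1\,Q\Big(1-\frac{x_1}{2J}\Big).$$

This is the last line of Eq. (A1) in Ref. [4].

## V. Bethe lattice with connectivity $z\ge3$

For $z\ge3$, define $c_z>0$, $H_1$ and $\theta$ by

$$e^{-c_z^2/2}=\frac{(b-1)^{b-1}}{b^b},\qquad H_1=(z-2)J-c_z\sigma,\qquad \theta=\frac{2c_zJ}{\sigma}.$$

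In particular $c_3=\sqrt{2\ln4}<1.666$.

**Theorem 2.** *The following hold for $1\le k\le\infty$.*

*(a) If $(z-1)\,\mathrm{erf}(\sqrt2J/\sigma)<1$, then $m_k$ is Lipschitz continuous. This covers every $\sigma$ for $z=2$, and $\sigma\ge2.97J$ for $z=3$.*

*(b) For $z\ge3$, $m_k(H_1)\le-1+4e^{-\theta}$.*

*(c) For $z=3$, $k\ge2$ and $0<\sigma\le0.4J$, $m_k$ has a jump at a field $H^*\ge H_1$, and $m_k>0.98$ beyond it.*

*(d) For $z\ge4$, $m_k$ has a jump whenever $\sigma$ is below a positive bound independent of $k$.*

*Proof of (a).* Fix the inputs from all children but one, and let $R$ be their combination (4) at $r=k-1$. Whatever the last input, the output is $v\equiv1$ if $\xi>1-R$, and $v\equiv0$ if $\xi\le-1-R$. That input therefore matters only when $h$ lies in an interval of length $4J$. This has probability at most $\eta=\mathrm{erf}(\sqrt2J/\sigma)$.

Let $d$ be the total variation distance between the laws of $v$ at fields $H$ and $H'$. Replacing the inputs one at a time, and then the law of $\xi$, gives

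$$d\le b\eta\,d+\frac{|H-H'|}{\sigma\sqrt{2\pi}}.$$

The claim follows from $b\eta<1$ and (6).

*Proof of (b).* Since $m_k\le m_\infty$, it suffices to use (7). At $H=H_1$ we have $\mathbb E\,e^{\theta\xi}=e^{-c_z^2/2}$. Along the iteration, $M=\mathbb E\,e^{\theta v}$ starts at 1 and obeys

$$M_{\rm new}\le1+e^{-c_z^2/2}M^b .$$

By the choice of $c_z$, this preserves the bound $M\le b/(b-1)$. Markov's inequality then bounds the probability in (6) by

$$e^{-\theta}e^{-c_z^2/2}M^{b+1}\le \frac{b\,e^{-\theta}}{(b-1)^2}\le2e^{-\theta}.$$

*Proof of (c).* Let $q(H)$ be the probability that a spin is down in its branch. It is nonincreasing and tends to 0 as $H\to\infty$. A spin that is up in its branch is up in the full tree, so $1-q(H_1)\le2e^{-\theta}<10^{-3}$. We show that $q$ must skip an interval of values, as happens in bootstrap percolation [10].

With $\Phi$ the standard normal distribution function and $\xi,\xi'$ independent, put

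$$\alpha=\mathbb P(\xi\le-1)=\Phi\Big(-\frac{H+J}\sigma\Big),\qquad \gamma=\mathbb P(\xi+\xi'\le-1)=\Phi\Big(-\frac{\sqrt2H}{\sigma}\Big).$$

A down spin with two up children must have $\xi\le-1$. Now consider a down spin $i$ with one up child and one down child $c$, where $c$ also has exactly one up child. Since $k\ge2$, the pair $\{i,c\}$ flips unless $\xi_i+\xi_c\le-1$. Sorting by the states of the children and grandchildren gives

$$q\le q^2+(1-q)^2\alpha+2(1-q)\big[q^2+2q(1-q)\gamma+(1-q)^2\alpha\big].$$

For $q<1$ this implies

$$\frac{q(1-2q)}{1-q}\le4\gamma q+3\alpha. \tag{9}$$

For $H\ge H_1$ and $\sigma\le0.4J$ we have $H/\sigma>0.834$. Hence $\gamma<0.12$ and $\alpha<0.0005$, and the right side of (9) is below $0.48q+0.0015$. The left side is concave, and it exceeds this line at both $q=0.01$ and $q=1/3$. Thus $q$ never lies in $[0.01,1/3]$. It jumps across this interval at some $H^*\ge H_1$, and beyond that field $m_k\ge1-2q>0.98$.

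A jump of $q$ forces a jump of $m_k$. With positive probability, a spin flips in its branch exactly at $H^*$. With positive probability and independently, its parent $j$ has $h_j+H^*<-zJ$. By (2) the parent then stays down near $H^*$, so the spin also flips at $H^*$ in the full tree.

*Proof of (d).* For $b\ge3$, a down spin with at most one down child must have $\xi\le-1$. For $H\ge H_1$, therefore,

$$q\le\Phi(c_z-2J/\sigma)+\binom b2q^2 .$$

At small $\sigma$ this excludes the value $q=1/[b(b-1)]$, while $q(H_1)\ge1-2e^{-\theta}>1/2$. So $q$ jumps, and so does $m_k$. ∎

The proof shows why $z=3$ is exceptional only for single flips. At weak disorder, single flips leave chains of down spins stable, even when each has one up neighbor. Pair flips destroy such chains. The down spins must then form a branching network, whose density cannot decrease to zero continuously.

## VI. The limit of large $k$

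Put

$$\Delta_k=\frac{2J}{\lceil k/b\rceil}\le\frac{2J(z-1)}k,\qquad \Delta_\infty=0 .$$

**Theorem 3.** *Let $z\ge3$ and $\sigma>0$.*

*(a) For every realization and every spin, $t_i^\infty\le t_i^k\le t_i^\infty+\Delta_k$. Consequently*

$$m_\infty(H-\Delta_k)\le m_k(H)\le m_\infty(H),\qquad \bar H_\infty\le\bar H_k\le\bar H_\infty+\Delta_k .$$

*(b) If $m_k$ is continuous, then $\bar H_k\le\Delta_k$. So if $\bar H_\infty>0$, then $m_k$ has a jump for every $k>2J(z-1)/\bar H_\infty$. The size of the largest jump is bounded below uniformly in these $k$.*

*(c) If $m_\infty$ is Lipschitz continuous, that is, if its susceptibility is bounded, then $m_k$ is continuous for all sufficiently large $k$.*

*Proof of (a).* A tree with $n$ sites and degrees at most $z$ can be cut into pieces of at most $k$ sites by removing at most $n/\lceil k/b\rceil$ bonds. To see this, root it at a leaf and take a deepest site whose subtree has more than $k$ sites. One of its at most $b$ children has a subtree with between $\lceil k/b\rceil$ and $k$ sites. Detach that subtree and repeat.

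Apply this to a finite connected set $A$ of down spins of $U_k(H)$. No piece has positive gain, so (1) gives

$$G(A|U_k(H))\le\Delta_k|A| . \tag{10}$$

Lowering the field by $\Delta_k$ makes all these gains nonpositive. Thus $U_k(H)$ is $\infty$-closed at $H-\Delta_k$, and

$$U_\infty(H-\Delta_k)\subset U_k(H)\subset U_\infty(H).\qquad ∎$$

The order $1/k$ cannot be improved uniformly in the disorder. At $\sigma=0$, Eq. (3) gives $t^k=(z-2)J+2J/k$.

Parts (b) and (c) are proved in Appendices A and B. The idea behind (b) is that the loop area equals the dissipated energy (see Ref. [11] for the energy when $k=1$). By (10), a finite avalanche dissipates at most $2\Delta_k$ per spin. We show that the same holds, up to a small error, for any flipped set of small density. Any larger dissipation must come from a jump.

**Corollary.** *Suppose the ground state has a single critical disorder $\sigma_c^{\rm eq}\in(0,\infty)$, with $\bar H_\infty>0$ below it and $m_\infty$ Lipschitz above it. For every $\epsilon>0$ and all large $k$, $m_k$ has a jump for all $\sigma\le\sigma_c^{\rm eq}-\epsilon$ and is continuous for all $\sigma\ge\sigma_c^{\rm eq}+\epsilon$.*

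*Proof.* Theorem 2 covers small and large $\sigma/J$ for all $k\ge2$. It remains to make Theorem 3 locally uniform in $\sigma/J$. By scaling, we may fix $\sigma$ and vary $J$.

Changing $J$ to $J'$ changes each gain by at most $z|J-J'||A|$, and hence each flipping field by at most $z|J-J'|$. So $\bar H_\infty$ is continuous in $J$, which makes (b) locally uniform. Appendix B uses only that $|t_i^k-t_i^\infty|$ is uniformly small, so (c) is locally uniform too. Compactness completes the proof. ∎

The hypothesis of the corollary is the usual equilibrium phase diagram, for which Ref. [12] gives $\sigma_c^{\rm eq}\simeq1.037J$ at $z=3$. We do not prove it here. Theorem 3 does not depend on it.

## VII. Discussion and comparison with random graphs

Theorem 2(b) keeps the two branches apart for $|H|\le H_1$. Whenever $H_1>0$, it gives for every $k$

$$\bar H_k\ge H_1\,(1-4e^{-\theta}). \tag{11}$$

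The right side tends to $(z-2)J$ as $\sigma\to0$. For $z=3$ and $\sigma\le0.4J$, the lower branch is still below $-0.999$ at $H=0.33J$, however large $k$ is.

The loops are therefore nested, as proposed in Ref. [4], but they collapse only when $\bar H_\infty=0$. The reason is visible in (3): on a tree, the boundary cost of a droplet is proportional to its volume.

This is not an effect of the boundary condition. Simulations [3,4] use random $z$-regular graphs, which have no boundary. Let $m_k^{(N)}$ be the lower branch on such a graph with $N$ sites. An avalanche is the set of spins that flip at one value of $H$.

**Theorem 4.** *Fix $z\ge3$ and $k<\infty$. Each of the following holds with probability tending to 1 as $N\to\infty$.*

*(a) For given $H$ and $\delta>0$,*

$$m_k(H)-\delta\le m_k^{(N)}(H)\le m_\infty(H+\delta)+\delta .$$

*(b) Some avalanche contains a positive fraction of all spins, provided either that $\Delta_k<\bar H_\infty$, or that $z=3$, $k\ge2$ and $\sigma$ is below a positive bound independent of $k$.*

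The proof is in Appendix A. On a finite graph, taking $k\ge N$ gives the ground state and there is no hysteresis. At weak disorder, the limits $N\to\infty$ and $k\to\infty$ therefore do not commute.

## VIII. Conclusion

A recursion for $k$ numbers gives the main hysteresis loop for every $k$ and $z$. With Gaussian fields and $z\ge3$, every dynamics with $k\ge2$ has a jump at weak disorder and none at strong disorder. At large $k$, the loop follows the extremal ground states, and Theorem 3 decides from them whether it has a jump.

Some questions remain open. We have not shown that each fixed $k$ has a single critical disorder, nor that this value increases with $k$. For $k=2$ and $z=3$, the value $1.006J$ remains a numerical result, lying between the bounds of Theorem 2.

## Appendix A: Dissipation by sets of small density

### 1. Gain of a small set on a random graph

Fix $0<\epsilon\le1$ and put $f=(e\,2^{z+3})^{-1/\epsilon}$. Below, "with high probability" refers to $N\to\infty$.

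With high probability, every set of $n\le fN$ sites spans at most $(1+\epsilon)n$ bonds. This is a standard first-moment estimate. In the pairing model, expose the partners of the $zn$ half-bonds of a given set one at a time. Each falls inside the set with conditional probability at most $2n/N$. The expected number of offending sets of size $n$ is therefore at most

$$\Big(\frac{eN}n\Big)^n2^{zn}\Big(\frac{2n}N\Big)^{(1+\epsilon)n}\le\Big[e\,2^{z+2}\Big(\frac nN\Big)^\epsilon\Big]^n\le2^{-n}.$$

The sum over $n$ tends to 0 by dominated convergence.

We use two further facts [13]. The pairing is a simple graph with probability bounded away from 0, and the expected number of cycles of length at most $1/\epsilon$ is bounded. With high probability, these cycles can all be broken by deleting a set $E_0$ of at most $\log N$ bonds.

Now take any set $F$ with $|F|\le fN$ and delete $E_0$. A component $C$ of $F$ that still contains a cycle has $|C|>1/\epsilon$. It becomes a tree after at most $\epsilon|C|+1\le2\epsilon|C|$ further deletions. We then cut the trees into pieces of at most $K$ sites, as in Section VI.

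For a configuration $U$, let $d_i$ be the largest gain of a connected set of at most $K$ down spins containing $i$, or 0 if no such gain is positive. By (1), every set $F$ of at most $fN$ down spins satisfies

$$G(F|U)\le(\Delta_K+4J\epsilon)|F|+\sum_{i\in F}d_i+2J\,e_0(F), \tag{A1}$$

where $e_0(F)$ counts the bonds of $E_0$ inside $F$.

### 2. Local approximation

Let $V_k^R(H)$ be the set of sites $i$ that are up when only the ball of radius $R$ around $i$ is relaxed. It grows with $H$ and $R$. On the tree it increases to $U_k(H)$ as $R\to\infty$.

The random graph is locally a tree. Spatial averages of local functions of $V^R_k$ and the fields thus converge in probability to their expectations on the tree.

For finite $K\le k$, the set $U_k(H)$ is $K$-closed. By dominated convergence, $N^{-1}\sum_id_i$, evaluated for $V_k^R(H)$, tends to 0 as $N\to\infty$ and then $R\to\infty$.

### 3. Proof of Theorem 3(b)

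Let $W(U)=\sum_{i\in U}h_i-J|\partial U|$, where $\partial U$ is the set of bonds leaving $U$. Then

$$G(F|U)=W(U\cup F)-W(U)+H|F|. \tag{A2}$$

On the tree, the corresponding quantity per site is

$$w(H)=\mathbb E\big[\mathbf 1_{0\in U_k(H)}\,(h_0-Jn_-)\big],$$

where $n_-$ counts the down neighbors of site 0. Note that $w(H)\to0$ as $H\to\pm\infty$.

Take $H<H'$ such that $p=\mathbb P(H\le t_0^k<H')<f$. Apply (A1) at field $H$ to $U=V_k^R(H)$ and $F=V_k^R(H')\setminus U$. Dividing by $N$ and letting $N\to\infty$, then $R\to\infty$, gives

$$w(H')-w(H)+Hp\le(\Delta_K+4J\epsilon)\,p. \tag{A3}$$

Suppose every jump of $m_k$ is smaller than $2f$. Any bounded range of fields then has arbitrarily fine partitions into intervals with $p<f$. Sum (A3) over such a partition, refine it, and let the range grow. The terms in $w$ telescope to 0, leaving

$$\bar H_k\le\Delta_K+4J\epsilon .$$

If $m_k$ is continuous, $\epsilon$ is arbitrary. Taking $K=k$, or $K\to\infty$ when $k=\infty$, gives $\bar H_k\le\Delta_k$.

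If $\bar H_\infty>0$, choose the smallest $K$ with $\Delta_K<\bar H_\infty$, and then $\epsilon$ with $\Delta_K+4J\epsilon<\bar H_\infty$. Since $\bar H_k\ge\bar H_\infty$, every $k\ge K$ has a jump of at least $2f$. ∎

### 4. Proof of Theorem 4

*(a)* The lower bound follows from $V_k^R(H)\subset U_k(H)$.

For the upper bound, choose a finite $K$ and $\epsilon$ with $\Delta_K+4J\epsilon<\delta/2$. Choose $0<\zeta<\min(f,\delta/4)$. Let $V=V_K^R(H+\delta)$, with $R$ so large that $\sum_id_i\le\zeta\delta N/4$ at field $H+\delta$ with high probability.

Starting from $V$, perform $k$-moves at field $H$ until none is left. Suppose at least $\zeta N$ spins flip. At some stage the flipped set $F$ then has $\zeta N\le|F|\le\zeta N+k$. Its gain is positive at $H$, so it is at least $\delta|F|$ at $H+\delta$. But (A1) bounds that gain by $\delta|F|/2+\zeta\delta N/4+o(N)$, a contradiction.

The final set is $k$-closed and so contains $U_k(H)$. Hence $|U_k(H)|\le|V|+\zeta N$. Since $m_K\le m_\infty$, the bound follows.

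*(b)* Suppose first that $\Delta_k<\bar H_\infty$, and choose $\epsilon$ with $\Delta_k+4J\epsilon<\bar H_\infty$. By (A2), the gains of all avalanches add up to $\sum_i(h_i+t_i)$, where $t_i$ are the flipping fields on the graph. By part (a) and (2), this sum is at least $(\bar H_\infty-o(1))N$.

Each avalanche starts from a $k$-closed state, for which $d_i=0$ with $K=k$. If all avalanches had at most $fN$ spins, (A1) would bound the sum by $(\Delta_k+4J\epsilon+o(1))N$. So some avalanche is larger.

Now let $z=3$, $k\ge2$, $H\ge J/2$ and $\epsilon=1/10$. Call a site *bad* if $h_i\le-J/2$, and let $n_b$ be the number of bad sites. Let $D$ be the set of down spins.

A good site in $D$ has at least two neighbors in $D$. Two good sites that each have exactly two cannot be adjacent, since the pair would flip. If there are $n_2$ such sites, counting their bonds gives $2n_2\le3(|D|-n_2)$. Twice the number of bonds in $D$ is therefore at least

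$$3|D|-n_2-3n_b\ge\tfrac{12}5|D|-3n_b .$$

If $|D|\le fN$, it is also at most $\frac{11}5|D|$, which forces $|D|\le15n_b$.

For small $\sigma$, we have $15n_b<fN/2$ with high probability. So $|D|$ never lies in $[fN/2,fN]$ for $H\ge J/2$. By part (a) and Theorem 2(b), $|D|>fN$ at $H=J/2$. A single avalanche must cross this interval. ∎

## Appendix B: Proof of Theorem 3(c)

### 1. A criterion for continuity

Suppose that, for some $H''>H$, all components of $U_k(H'')\setminus U_k(H)$ are almost surely finite. We show that $m_k$ is continuous at $H$.

Let $C$ be one component. Almost surely, no finite nonempty set has zero gain at $H$. For $H'>H$ close enough to $H$, no subset of $C$ with at most $k$ spins then has positive gain from $U_k(H)$ at field $H'$.

Put $V=U_k(H')\setminus C$. By no-passing, a move from $V$ at field $H'$ would lie in $C$. On $C$ and its neighbors, $V$ agrees with $U_k(H)$, so there is no such move. Thus $V$ is $k$-closed and equals $U_k(H')$. No spin of $C$ flips at $H$, so $\mathbb P(t_0^k=H)=0$.

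For large $|H|$ the criterion holds for all $k$. Indeed, by (2), the spins that flip between $H$ and $H+J$ lie in a subcritical site percolation. It remains to treat a bounded range of fields.

### 2. Consequences of bounded susceptibility

Fix $H$, and let $v$ and $y$ be as in (7). The density of $\xi$ is bounded below on $[1-z,1]$. By (6), the Lipschitz property of $m_\infty$ therefore gives

$$\mathbb E\,|v(H')-v(H)|\le C|H'-H|\quad\text{for $H'$ near $H$}. \tag{B1}$$

Here and below, $C$ and $C'$ denote positive constants.

In a branch, consider the cluster of sites with $0<y<1$ that contains the top site, and let $\mathcal N$ be its size. On this cluster the recursion (7) is linear. By monotonicity, the lower right derivative in $H$ of $v$ at the top site is at least $\mathcal N/2J$. Fatou's lemma and (B1) give $\mathbb E\,\mathcal N<\infty$.

Along a descending path, $y_l=X_l+v_{l+1}$. Here $X_l$ is the sum of $\xi_l$ and the $b-1$ inputs from the side branches. The $X_l$ are independent, identically distributed and have a bounded density. Define

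$$p_n(u)=\mathbb P\big(u+X_1+\dots+X_l\in[0,1]\ \text{ for all } l\le n\big),\qquad a_n=\sup_{0\le u\le1}p_n(u).$$

Then $a_{n+n'}\le a_na_{n'}$ and $a_{n+1}\le C\int_0^1p_n(u)\,du$. The density of $y$ is bounded below on $[0,1]$, so

$$\mathbb E\,\mathcal N\ge C'\sum_nb^n\int_0^1p_n(u)\,du .$$

Hence $b^na_n\to0$. By submultiplicativity, $a_n\le C\lambda^n$ for some $\lambda<1/b$.

Let $\mathcal R_n$ be the event that every sum of consecutive terms of $X_1,\dots,X_n$ lies in $[-1,1]$. Splitting the walk of partial sums at its minimum gives

$$\mathbb P(\mathcal R_n)\le\sum_{l=0}^na_la_{n-l}\le C^2(n+1)\lambda^n .$$

We fix $n$ such that $b^n\,\mathbb P(\mathcal R_n)<1$.

### 3. Spins that flip in a narrow window do not percolate

Take $H_-<H<H_+$ and let $D=U_\infty(H_+)\setminus U_\infty(H_-)$. Orient the tree away from site 0.

Any other site in $D$ has $y(H_-)\le1$, because it is down at $H_-$. It also has $y(H_+)>0$, because it is up at $H_+$ and its parent contributes at most 1 in (6). Therefore $v(H_-)\ge y(H_-)$ and $v(H_+)\le y(H_+)$ on $D$. Along a descending path in $D$, every sum over consecutive sites then satisfies

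$$\sum X_l(H_-)\le1,\qquad\sum X_l(H_+)\ge-1 .$$

By (B1), the probability of these conditions on a block of $n$ sites tends to $\mathbb P(\mathcal R_n)$ as $H_\pm\to H$. We can thus choose the window so that this probability is below $b^{-n}$.

Disjoint blocks on a path are independent. The expected number of paths in $D$ that start at site 0 and cross $L$ blocks then tends to 0 as $L\to\infty$. All components of $D$ are almost surely finite.

Finally, suppose $|t_i^k-t_i^\infty|<(H_+-H_-)/4$ for all $i$, which holds for large $k$ by Theorem 3(a). If $H'<H''$ lie in the middle half of the window, then $U_k(H'')\setminus U_k(H')\subset D$. By the criterion above, $m_k$ is continuous on the open middle half. Finitely many such intervals cover the remaining bounded range of fields. ∎
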